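\documentclass{article}
\usepackage[a4paper, total={6.5in,9.5in}]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mq}{\mathcal{Q}}
\newcommand{\mqc}{\overline{\mathcal{Q}}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mt}{\mathbb{T}^3}
\newcommand{\sym}{\mathrm{Sym}_0(3)}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\intt}{\int_{\mathbb{T}^3}}
\newcommand{\intr}{\int_{\mathbb{R}^3}}
\newcommand{\ints}{\int_{\mathbb{S}^2}}
\newcommand{\e}{\epsilon}

\begin{document}
\title{A short proof that a mean-field model of chiral doped nematics $\Gamma$-converges to the cholesteric Oseen-Frank energy}
\author{Claude}
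\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nematic liquid crystal containing a little chiral dopant twists into a cholesteric. Taylor showed that a non-local mean-field energy for such a mixture $\Gamma$-converges to the cholesteric Oseen-Frank energy when the periodic cell grows as the dopant is diluted. We give a short, self-contained proof of this theorem and of the accompanying compactness result. All of the interactions are treated together, one Fourier mode at a time, so that the passage to the limit needs only Fatou's lemma and dominated convergence. Recovery sequences come from a comparison principle: among Q-tensors of a given norm, the prolate uniaxial ones minimise the entropic potential. This principle follows from a Gaussian integral, and replaces the stability theorem and bifurcation argument of the original proof.
\end{abstract}

\section{Introduction}

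\subsection{Motivation}

The rod-like molecules of a nematic liquid crystal align locally along an axis, called the director. When a small concentration of chiral molecules is added, the director winds into a helix whose wavenumber is roughly proportional to that concentration. The Oseen-Frank theory accounts for this through a term linear in the gradient of the director, and it is natural to ask how this term arises from molecular interactions. Osipov and Kuball \cite{OK} computed it by a formal mean-field expansion. Taylor \cite{T19} obtained the whole cholesteric energy as the $\Gamma$-limit of a two-species mean-field model, without assuming that the host is uniaxial or that the dopant aligns with it. Our purpose is to give an elementary proof of Taylor's theorem.

\subsection{Non-local energies and their local limits}

For a single achiral species, the Oseen-Frank limit of mean-field theory was established by Liu and Wang \cite{LW} for minimisers and critical points, and by Taylor \cite{T18} in the sense of $\Gamma$-convergence. Stronger convergence of minimisers was later proven by Canevari and Taylor \cite{CT}. These results are close in spirit to those of Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{Ponce}, which have been extended to antisymmetric interactions in micromagnetics by Davoli, Di Fratta and Giorgio \cite{DDG}.

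The proof in \cite{T19} imports three results from \cite{T18}: a compactness theorem proven by mollification, a lower semicontinuity theorem, and a convergence theorem for difference quotients. It then deals with the achiral Host-Dopant term and the two chiral terms by three further arguments. We replace all of these by one two-sided bound on the energy of a Fourier mode. The use of Fourier variables for quadratic non-local energies is a known device; see for instance \cite{LW,DDP}.

\subsection{Uniaxial ground states}

The second difficulty lies in the bulk energy. If $\e$ is the inverse size of the cell, the dopant perturbs the bulk potential at order $\e$, while the potential carries a weight $\e^{-2}$. A recovery sequence must therefore minimise the \emph{perturbed} potential up to $o(\e^2)$, and for this one wants its minimisers to be uniaxial. For a single species, uniaxiality of the Maier-Saupe critical points is well known \cite{FS,LZZ,Ball}. In \cite{T19} it is carried over to the mixture, for small $\e$, by a bifurcation argument resting on the non-degeneracy theorem of Li, Wang and Zhang \cite{LWZ}.

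We argue instead as one does for the quartic Landau-de Gennes potential, which decreases when $\det Q$ is increased at fixed $|Q|$ (see e.g.\ \cite{Maj}). The same reasoning applies to the mean-field model because its partition function is a power series in $|Q|^2$ and $\det Q$ with non-negative coefficients. We see this through the classical device of computing spherical moments of a quadratic form from a Gaussian integral. For series expansions of such partition functions in general dimension, see \cite{BR}. We do not know of an earlier statement of the resulting comparison, Proposition \ref{propComparison}.

\subsection{Outline of the paper and main results}

Section \ref{secModel} recalls the model and writes its energy as a non-negative bulk term plus a sum over Fourier modes. Section \ref{secGamma} gives one estimate for each of these two parts, and then proves compactness, the liminf inequality and the limsup inequality in turn. The outcome is Theorem \ref{thmMain}, which is the main theorem of \cite{T19}. Beyond textbook analysis, the only fact we need is the standard dual formula for the entropy, and its proof is included in Appendix \ref{appDuality}.

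\section{The model}\label{secModel}

We write $\mt=\mathbb{R}^3/2\pi\mathbb{Z}^3$, and $\sym$ for the traceless symmetric $3\times3$ matrices with the Frobenius inner product. Linear operators on $\sym$ are given the operator norm. The symbols $c,C$ stand for positive constants independent of $\e$, whose values may vary.

\subsection{Pairwise interactions}

The host (H) and the dopant (D) interact through achiral kernels $K_{HH},K_{HD},K_{DD}$ and chiral kernels $K_{cH},K_{cD}$. Each is an integrable function on $\mathbb{R}^3$ whose values are linear operators on $\sym$.

\begin{assumption}\label{assKernels}
The chiral kernels are odd. The achiral kernels are even, take symmetric values, and satisfy $\intr K_{XY}\,dz=k^0_{XY}\id$ for scalars $k^0_{XY}$, with $k^0_{HD}\geq0$. There are constants $C_1,C_2>0$ and a function $g\geq0$ with $0<\intr(1+|z|^2)g(z)\,dz<\infty$ such that
\begin{equation}
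K_{HH}(z)\geq C_1g(z)\id,\qquad |K_{HH}(z)|+|K_{HD}(z)|+|K_{cH}(z)|\leq C_2g(z).
\end{equation}
\end{assumption}

All of this holds under the hypotheses of \cite{T19}. There the kernels are frame indifferent, which makes their integrals scalar, and all three achiral kernels are bounded above and below by positive multiples of $g$.

\subsection{Entropy and order parameters}

For $p\in\mathbb{S}^2$ let $\sigma(p)=p\otimes p-\frac13I$, so that $|\sigma(p)|^2=\frac23$. The physical Q-tensors form the open set
\[
\mq=\left\{Q\in\sym:\lambda_{\min}(Q)>-\tfrac13\right\}.
\]
Its closure $\mqc$ is the convex hull of $\sigma(\mathbb{S}^2)$, and in particular $|Q|^2\leq\frac23$ on $\mqc$. The entropic potential \cite{BM,T16} and the logarithm of the partition function are
\begin{equation}
\psi_s(Q)=\inf\left\{\ints f\ln f\,dp:\ \ints f\sigma\,dp=Q\right\},\qquad
\Phi(A)=\ln\ints e^{A\cdot\sigma(p)}\,dp,
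\end{equation}
where $f$ ranges over probability densities, $\inf\emptyset=+\infty$, and $A\in\sym$.

The function $\Phi$ is smooth and frame indifferent. Its gradient and Hessian are the mean and covariance of $\sigma$ under the density $f_A=e^{A\cdot\sigma-\Phi(A)}$. Hence $\nabla\Phi$ takes values in $\mqc$, and $0\leq\nabla^2\Phi\leq\id$. As $\nabla\Phi(0)=0$, we also have $\Phi\geq\Phi(0)$. The two potentials are related by (see Appendix \ref{appDuality})
\begin{equation}\label{eqDual}
\psi_s(Q)=\sup_{A\in\sym}\big(A\cdot Q-\Phi(A)\big),\qquad Q\in\mqc.
\end{equation}
Thus $\psi_s$ is lower semicontinuous, bounded below and frame indifferent.

\begin{assumption}\label{assNematic}
As in \cite{T19}, $k^0_{HH}$ is large enough for the pure host to be nematic. That is, the set of minimisers of $\psi_B(Q)=\psi_s(Q)-\frac12k^0_{HH}|Q|^2$ is
\[
\mm=\{s_0\sigma(n):n\in\mathbb{S}^2\}\quad\text{for some }s_0>0.
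\]
\end{assumption}

Let $T(Q)=\nabla\Phi(k^0_{HD}Q)$, a Lipschitz and frame indifferent map. The elements of $\sym$ fixed by all rotations about $n$ are exactly the multiples of $\sigma(n)$. Therefore
\begin{equation}\label{eqTheta}
T(s\sigma(n))=\theta(s)\sigma(n)
\end{equation}
for a continuous function $\theta$ that does not depend on $n$. The dopant order parameter is $s_c=\theta(s_0)$. This agrees with \cite{T19}, where $\nabla\Phi$ is called $\Lambda^{-1}$.

\subsection{The total energy}

The host and dopant are described by maps $Q,\xi\in L^\infty(\mt;\mqc)$. Their ratio of concentrations is $\rho_0\e$, with $\rho_0>0$ fixed. For a kernel $K$ and periodic maps $u,v$, set
\[
I_\e(K;u,v)=\intt\intr K(z)u(x)\cdot v(x-\e z)\,dz\,dx.
\]

\begin{definition}
Let $J=K_{HD}+K_{cH}$ and $N=K_{DD}+K_{cD}$. The energy $\mf_\e:L^\infty(\mt;\mqc)^2\to\mathbb{R}\cup\{+\infty\}$ is
\begin{equation}\label{eqEnergy}
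\begin{split}
\mf_\e(Q,\xi)={}&\intt\left(\frac1{\e^2}\psi_s(Q)+\frac{\rho_0}{\e}\psi_s(\xi)-c_\e\right)dx\\
&-\frac1{2\e^2}I_\e(K_{HH};Q,Q)-\frac{\rho_0}{\e}I_\e(J;\xi,Q)-\frac{\rho_0^2}{2}I_\e(N;\xi,\xi).
\end{split}
\end{equation}
Here $c_\e=\e^{-2}\min_{\mqc\times\mqc}W_\e$, where
\[
W_\e(Q,\xi)=\psi_B(Q)+\e\rho_0\big(\psi_s(\xi)-k^0_{HD}Q\cdot\xi\big).
\]
The minimum exists by lower semicontinuity. We write $G_\e=W_\e-\min W_\e\geq0$.
\end{definition}

\begin{remark}
The displayed forms of the energy in \cite{T19} differ among themselves in the sign and normalisation of the chiral terms. We use the form obtained by rescaling the macroscopic free energy of that paper, which is the one matching its stated limit. Assumption \ref{assKernels} is preserved when the chiral kernels are multiplied by constants, so the other conventions are covered too. Reversing the sign of $K_{cH}$ reverses that of $V$ in \eqref{eqLV} below, and $K_{cD}$ does not enter the limit.
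\end{remark}

\subsection{Re-writing the energy}

For $m\in\mathbb{Z}^3$ let $\hat u(m)=(2\pi)^{-3/2}\intt u(x)e^{-im\cdot x}\,dx$, and extend the dot product bilinearly to complex matrices. Parseval's identity and Fubini's theorem give
\[
I_\e(K;u,v)=\sum_{m}\left(\intr K(z)e^{i\e m\cdot z}\,dz\right)\hat u(m)\cdot\overline{\hat v(m)}.
\]
We add and subtract the local quadratic terms of $W_\e$ in \eqref{eqEnergy}. Since $K_{HH}$ is even and $\intr J\,dz=k^0_{HD}\id$, this yields
\begin{equation}\label{eqSplit}
\mf_\e(Q,\xi)=\frac1{\e^2}\intt G_\e(Q,\xi)\,dx+\sum_{m}e_\e\big(m;\hat Q(m),\hat\xi(m)\big).
\end{equation}
The energy of the mode $m$ is
\begin{equation}\label{eqMode}
e_\e(m;q,\zeta)=\mathrm{Re}\left(\frac12a_\e(m)q\cdot\bar q+\rho_0b_\e(m)\zeta\cdot\bar q-\frac{\rho_0^2}2d_\e(m)\zeta\cdot\bar\zeta\right),
\end{equation}
where
\begin{gather*}
a_\e(m)=\intr K_{HH}(z)\frac{1-\cos(\e m\cdot z)}{\e^2}\,dz,\qquad
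b_\e(m)=\intr J(z)\frac{1-e^{i\e m\cdot z}}{\e}\,dz,\\
d_\e(m)=\intr N(z)e^{i\e m\cdot z}\,dz.
\end{gather*}

\section{$\Gamma$-convergence}\label{secGamma}

\subsection{Preliminary results}

We first introduce the limit. Summing over Greek indices, let
\begin{equation}\label{eqLV}
\begin{split}
L\nabla Q\cdot\nabla Q&=\frac12\left(\intr K_{HH}(z)z_\alpha z_\beta\,dz\right)\partial_\alpha Q\cdot\partial_\beta Q,\\
VQ\cdot\nabla Q&=\left(\intr K_{cH}(z)z_\alpha\,dz\right)Q\cdot\partial_\alpha Q.
\end{split}
\end{equation}

\begin{definition}
A pair $(Q,\xi)$ is \emph{admissible} if $Q\in W^{1,2}(\mt;\mm)$ and $\xi=\frac{s_c}{s_0}Q$. For admissible pairs,
\begin{equation}\label{eqOF}
\mf_{OF}(Q,\xi)=\intt\left(\frac12L\nabla Q\cdot\nabla Q+\frac{s_c\rho_0}{s_0}VQ\cdot\nabla Q\right)dx-\frac{s_c^2\rho_0^2k^0_{DD}}3|\mt|.
\end{equation}
For all other pairs, $\mf_{OF}(Q,\xi)=+\infty$.
\end{definition}

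The next two propositions control the two terms of \eqref{eqSplit}.

\begin{proposition}\label{propBulk}
Let $\psi_B^\e(Q)=\psi_B(Q)-\e\rho_0\Phi(k^0_{HD}Q)$. For all $Q,\xi\in\mqc$,
\begin{equation}\label{eqBulk}
G_\e(Q,\xi)\geq\psi_B^\e(Q)-\min\psi_B^\e+\frac{\e\rho_0}2|\xi-T(Q)|^2,
\end{equation}
with equality when $\xi=T(Q)$. Consequently,
\begin{equation}\label{eqBulk2}
\psi_B(Q)-\min\psi_B\leq G_\e(Q,\xi)+C\e,\qquad |\xi-T(Q)|^2\leq\frac2{\e\rho_0}G_\e(Q,\xi).
\end{equation}
\end{proposition}
\begin{proof}
Put $A=k^0_{HD}Q$ and $B=\xi-\nabla\Phi(A)$. Testing \eqref{eqDual} with $A+B$ and using $\nabla^2\Phi\leq\id$,
\[
\psi_s(\xi)-A\cdot\xi\geq B\cdot\xi-\Phi(A+B)\geq-\Phi(A)+\tfrac12|B|^2.
\]
If $B=0$, then $A$ is a critical point of the concave function whose supremum is $\psi_s(\xi)$, so equality holds. Hence $W_\e(Q,\xi)\geq\psi_B^\e(Q)+\frac12\e\rho_0|\xi-T(Q)|^2$, with equality at $\xi=T(Q)$. In particular $\min W_\e=\min\psi_B^\e$, and \eqref{eqBulk} follows. This implies \eqref{eqBulk2}, because $\Phi(k^0_{HD}Q)$ is bounded on $\mqc$.
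\end{proof}

\begin{proposition}\label{propModes}
There are $c,C_0>0$ such that, for all $\e,m,q,\zeta$,
\begin{equation}\label{eqModeBounds}
c\min\{|m|^2,\e^{-2}\}|q|^2-C_0|\zeta|^2\leq e_\e(m;q,\zeta)\leq C_0\big(|m|^2|q|^2+|\zeta|^2\big).
\end{equation}
For each $m$, the quadratic forms $e_\e(m;\cdot,\cdot)$ converge as $\e\to0$ to a form $e_0(m;\cdot,\cdot)$, and every admissible pair satisfies
\begin{equation}\label{eqParseval}
\sum_me_0\big(m;\hat Q(m),\hat\xi(m)\big)=\mf_{OF}(Q,\xi).
\end{equation}
\end{proposition}
\begin{proof}
Let $w(\eta)=\intr g(z)(1-\cos(\eta\cdot z))\,dz$. We claim that
\begin{equation}\label{eqSymbol}
c\min\{|\eta|^2,1\}\leq w(\eta)\leq C|\eta|^2.
\end{equation}
The upper bound follows from $1-\cos t\leq t^2/2$. For the lower bound, fix $R$ with $\int_{|z|\leq R}g\,dz>0$. When $|\eta|\leq1/R$ we have $w(\eta)\geq\frac14\int_{|z|\leq R}g(z)(\eta\cdot z)^2\,dz$, which is a positive definite form in $\eta$. On $|\eta|\geq1/R$ the function $w$ is continuous and positive, and it tends to $\|g\|_1>0$ at infinity by the Riemann-Lebesgue lemma. This proves \eqref{eqSymbol}.

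Now write $\omega=\e^{-2}w(\e m)$. Assumption \ref{assKernels}, the Cauchy-Schwarz inequality and the identity $|1-e^{it}|^2=2(1-\cos t)$ give
\[
C_1\omega\,\id\leq a_\e(m)\leq C_2\omega\,\id,\qquad |b_\e(m)|^2\leq2C_2^2\|g\|_1\,\omega,\qquad|d_\e(m)|\leq\|N\|_1.
\]
By Young's inequality, $\frac14C_1\omega|q|^2-C|\zeta|^2\leq e_\e(m;q,\zeta)\leq C(\omega|q|^2+|\zeta|^2)$. Together with \eqref{eqSymbol}, this is \eqref{eqModeBounds}.

Finally, dominated convergence and the parities of the kernels show that
\[
a_\e(m)\to\frac12\intr K_{HH}(z)(m\cdot z)^2\,dz,\qquad b_\e(m)\to-i\intr K_{cH}(z)(m\cdot z)\,dz,\qquad d_\e(m)\to k^0_{DD}\id.
\]
Define $e_0$ by inserting these limits in \eqref{eqMode}. Since $\widehat{\partial_\alpha Q}(m)=im_\alpha\hat Q(m)$, and $|\xi|^2=\frac23s_c^2$ for an admissible pair, \eqref{eqParseval} is Parseval's identity.
\end{proof}

\subsection{Compactness}

\begin{theorem}\label{thmCompact}
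Suppose that $\mf_\e(Q_\e,\xi_\e)$ is bounded above along a sequence $\e\to0$. Then a subsequence of $(Q_\e,\xi_\e)$ converges in $L^2$ to an admissible pair.
\end{theorem}
\begin{proof}
As $\|\xi_\e\|_2$ is bounded, \eqref{eqSplit} and \eqref{eqModeBounds} give
\begin{equation}\label{eqApriori}
\frac1{\e^2}\intt G_\e(Q_\e,\xi_\e)\,dx+\sum_m\min\{|m|^2,\e^{-2}\}|\hat Q_\e(m)|^2\leq C.
\end{equation}
Take a subsequence with $Q_\e\rightharpoonup Q$ in $L^2$, so that $\hat Q_\e(m)\to\hat Q(m)$ for every $m$. By \eqref{eqApriori}, $\sum_{|m|>R}|\hat Q_\e(m)|^2\leq CR^{-2}$ whenever $\e\leq1/R$. Hence the convergence is strong, and we may assume that it also holds almost everywhere. Fatou's lemma in \eqref{eqApriori} gives $\sum_m|m|^2|\hat Q(m)|^2\leq C$, that is, $Q\in W^{1,2}$.

By \eqref{eqBulk2} and \eqref{eqApriori},
\[
\intt\big(\psi_B(Q_\e)-\min\psi_B\big)\,dx\leq C\e,\qquad\|\xi_\e-T(Q_\e)\|_2^2\leq C\e.
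\]
The first bound, with Fatou's lemma and the lower semicontinuity of $\psi_B$, shows that $Q\in\mm$ almost everywhere. Since $T$ is Lipschitz, the second shows that $\xi_\e\to T(Q)$ in $L^2$, and $T(Q)=\frac{s_c}{s_0}Q$ by \eqref{eqTheta}.
\end{proof}

\subsection{Liminf inequality}

\begin{proposition}\label{propLiminf}
If $(Q_\e,\xi_\e)\to(Q,\xi)$ in $L^2$, then $\liminf_{\e\to0}\mf_\e(Q_\e,\xi_\e)\geq\mf_{OF}(Q,\xi)$.
\end{proposition}
\begin{proof}
Suppose that the lower limit $\ell$ is not $+\infty$, and pass to a sequence along which it is a limit. By Theorem \ref{thmCompact}, $(Q,\xi)$ is admissible. We discard $G_\e\geq0$ from \eqref{eqSplit} and add $C_0\|\xi_\e\|_2^2$, which by \eqref{eqModeBounds} makes every term of the sum non-negative. Fatou's lemma and \eqref{eqParseval} then give
\[
\ell+C_0\|\xi\|_2^2\geq\liminf_{\e\to0}\sum_m\Big(e_\e\big(m;\hat Q_\e(m),\hat\xi_\e(m)\big)+C_0|\hat\xi_\e(m)|^2\Big)\geq\mf_{OF}(Q,\xi)+C_0\|\xi\|_2^2.\qedhere
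\]
\end{proof}

\subsection{Limsup inequality}

The recovery sequence will take its values in the zero set of $G_\e$. To find uniaxial points of this set, fix $n\in\mathbb{S}^2$ and associate to each $A\in\sym$ the prolate uniaxial tensor of the same norm,
\[
A^\sharp=\sqrt{\tfrac32}\,|A|\,\sigma(n).
\]
Note that $(\lambda A)^\sharp=\lambda A^\sharp$ for $\lambda\geq0$. If $Q\in\mqc$, then $Q^\sharp=s\sigma(n)$ with $s\in[0,1]$, so $Q^\sharp\in\mqc$.

\begin{proposition}\label{propComparison}
For all $A\in\sym$ and $Q\in\mqc$,
\[
\Phi(A)\leq\Phi(A^\sharp),\qquad\psi_s(Q^\sharp)\leq\psi_s(Q).
\]
\end{proposition}
\begin{proof}
Let $\mu_j(A)=\ints(Ap\cdot p)^j\,dp$, so that $e^{\Phi(A)}=\sum_{j\geq0}\mu_j(A)/j!$. For $|t||A|<1$ we evaluate the integral $\intr e^{-|x|^2+tAx\cdot x}\,dx$ in two ways: by expanding in $t$ and using polar coordinates, and as a Gaussian integral. As $A$ is traceless, the result is
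\begin{equation}\label{eqGauss}
\sum_{j\geq0}\frac{\Gamma(j+\frac32)}{2\,j!}\mu_j(A)t^j=\frac{\pi^{3/2}}{\sqrt{\det(I-tA)}}=\pi^{3/2}\Big(1-\tfrac12t^2|A|^2-t^3\det A\Big)^{-1/2}.
\end{equation}
The Taylor coefficients of $(1-u)^{-1/2}$ are positive. Each $\mu_j(A)$ is therefore a fixed polynomial in $|A|^2$ and $\det A$ with non-negative coefficients.

The characteristic polynomial $\lambda^3-\frac12|A|^2\lambda-\det A$ has real roots, so its discriminant $\frac12|A|^6-27(\det A)^2$ is non-negative. In other words,
\[
|\det A|\leq|A|^3/\sqrt{54}=\det A^\sharp.
\]
Since also $|A|=|A^\sharp|$, we obtain $\mu_j(A)\leq\mu_j(A^\sharp)$ for every $j$. This proves the first inequality.

The second follows by duality. We may assume $Q\neq0$. Given $A\in\sym$, its average over the rotations about $n$ has the form $\lambda Q^\sharp$ with $\lambda\in\mathbb{R}$. Averaging preserves the inner product with $Q^\sharp$ and, by convexity and frame indifference, does not increase $\Phi$. Thus
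\[
A\cdot Q^\sharp-\Phi(A)\leq\lambda|Q|^2-\Phi(\lambda Q^\sharp).
\]
If $\lambda\geq0$, the first inequality bounds the right-hand side by $\lambda Q\cdot Q-\Phi(\lambda Q)$. If $\lambda<0$, it is at most $-\Phi(0)$. Both quantities are at most $\psi_s(Q)$ by \eqref{eqDual}, and it remains to take the supremum over $A$.
\end{proof}

\begin{proposition}\label{propLimsup}
For every $(Q,\xi)\in L^\infty(\mt;\mqc)^2$ there are $(Q_\e,\xi_\e)\to(Q,\xi)$ in $L^2$ such that $\mf_\e(Q_\e,\xi_\e)\to\mf_{OF}(Q,\xi)$.
\end{proposition}
\begin{proof}
If $(Q,\xi)$ is not admissible, the constant sequence works by Proposition \ref{propLiminf}. Suppose then that it is admissible.

Since $k^0_{HD}\geq0$, Proposition \ref{propComparison} gives $\psi_B^\e(P^\sharp)\leq\psi_B^\e(P)$ for all $P\in\mqc$. So $\psi_B^\e$ has a minimiser of the form $s_\e\sigma(n)$ with $s_\e\in[0,1]$. By frame indifference and the equality case of \eqref{eqBulk},
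\begin{equation}\label{eqZero}
G_\e\big(s_\e\sigma(p),\theta(s_\e)\sigma(p)\big)=0\quad\text{for every }p\in\mathbb{S}^2.
\end{equation}
Then \eqref{eqBulk2} gives $\psi_B(s_\e\sigma(n))\leq\min\psi_B+C\e$. By lower semicontinuity, each cluster point $s\geq0$ of $s_\e$ has $s\sigma(n)\in\mm$. Hence $s_\e\to s_0$ and $\theta(s_\e)\to s_c$.

Now set
\[
Q_\e=\frac{s_\e}{s_0}Q,\qquad\xi_\e=\frac{\theta(s_\e)}{s_0}Q.
\]
These maps are $\mqc$-valued and converge to $Q$ and $\xi$. By \eqref{eqZero}, the bulk term in \eqref{eqSplit} vanishes. By \eqref{eqModeBounds}, the $m$-th term of the sum is bounded in modulus by $C(1+|m|^2)|\hat Q(m)|^2$, which is summable because $Q\in W^{1,2}$. Dominated convergence and \eqref{eqParseval} complete the proof.
\end{proof}

Propositions \ref{propLiminf} and \ref{propLimsup} are the two defining conditions of $\Gamma$-convergence \cite{Braides}. With Theorem \ref{thmCompact}, we have proven the following.

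\begin{theorem}\label{thmMain}
Under Assumptions \ref{assKernels} and \ref{assNematic}, the functionals $\mf_\e$ on $L^\infty(\mt;\mqc)^2$ $\Gamma$-converge as $\e\to0$, in the strong $L^2$ topology, to
\[
\mf_{OF}(Q,\xi)=\intt\left(\frac12L\nabla Q\cdot\nabla Q+\frac{s_c\rho_0}{s_0}VQ\cdot\nabla Q\right)dx-\frac{s_c^2\rho_0^2k^0_{DD}}3|\mt|
\]
if $Q\in W^{1,2}(\mt;\mm)$ and $\xi=\frac{s_c}{s_0}Q$, and to $+\infty$ otherwise. The operators $L$ and $V$ are given by \eqref{eqLV}. Moreover, any sequence with $\e\to0$ and energy bounded above has an $L^2$-convergent subsequence.
\end{theorem}

\section{Conclusions}

The cholesteric limit of the doped mean-field model rests on three elementary inequalities: the mode bound \eqref{eqModeBounds}, the convexity estimate \eqref{eqBulk}, and the comparison of Proposition \ref{propComparison}. The last of these gives uniaxial bulk minimisers for every $\e>0$, with no information on the Hessian of the bulk potential. It is only in applying it that we use the sign of $k^0_{HD}$. The Fourier argument relies on the periodic setting, which is that of the original theorem. As the limit is the one found in \cite{T19}, its expression in terms of Frank constants and the helical twisting power can be taken from that paper.

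\appendix

\section{Duality}\label{appDuality}

Formula \eqref{eqDual} is standard \cite{BM,T16}, and we recall its proof. If a probability density $f$ has $\ints f\sigma\,dp=Q$, then by Jensen's inequality
\[
\ints f\ln f\,dp-\big(A\cdot Q-\Phi(A)\big)=\ints f\ln\frac f{f_A}\,dp\geq0.
\]
So $\psi_s(Q)$ is at least the supremum in \eqref{eqDual}. If $Q=\nabla\Phi(A)$ for some $A$, then the choice $f=f_A$ gives equality.

Every $Q\in\mq$ is of this form. Indeed, $Q$ is interior to the convex hull of $\sigma(\mathbb{S}^2)$, so there is $\delta>0$ with $\max_pA\cdot(\sigma(p)-Q)\geq2\delta|A|$ for all $A$. As $\sigma$ is Lipschitz, $A\cdot(\sigma(p)-Q)\geq\delta|A|$ on a spherical cap whose radius does not depend on $A$. Therefore $\Phi(A)-A\cdot Q\geq\delta|A|-C$. This function of $A$ thus has a minimiser, at which $\nabla\Phi(A)=Q$.

If $Q\in\partial\mq$, choose $n\in\mathbb{S}^2$ with $Qn\cdot n=-\frac13$ and put $A=-t\sigma(n)$. Then
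\[
A\cdot Q-\Phi(A)=-\ln\ints e^{-t(p\cdot n)^2}\,dp\to+\infty\quad\text{as }t\to\infty,
\]
so both sides of \eqref{eqDual} equal $+\infty$.

\end{document}
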